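\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\Nrd{\operatorname{Nrd}}
\def\Norm{\mbox{\it Norm\,}}
\def\Int{\mbox{\it Int\,}}
\def\Small{\mbox{\it Small\,}}
\def\Const{\mbox{\it Const}}
\def\tv{\tilde v}
\def\Proof{\noindent{\em Proof}. }
\def\Remark{\noindent{\em Remark}. }
\def\done{\hfill$\square$\medskip}

\begin{document}

\title{Ruler and Compass Constructibility Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A construction problem asks for points that stand in prescribed relations
to some given points. When the required figure is determined up to finitely
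many choices, Galois theory settles whether it can be constructed with ruler
and compass. We prove that no algorithm settles this for construction
problems in general. We also prove that the $\forall\exists$ theorems of Tarski's
ruler and compass geometry form an undecidable set. Ziegler showed in 1982 that this
theory is undecidable, but his result does not reach $\forall\exists$
sentences, which is the form Euclid's propositions have.

The same holds for Hilbert's tools, for any larger set of instruments that solve
equations of bounded degree, and for every finitely axiomatized part of
Tarski's geometry that includes the axioms other than continuity. Three real
parameters and a fixed number of unknowns suffice. The proof uses polynomial
equations to force certain algebraic functions to be constant modulo a prime,
and records a computation in the way their values are permuted around a
loop of valuations.
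\end{abstract}

\tableofcontents

\section{Introduction}

A construction problem, in the sense of Euclid, starts with some given points
and asks for further points in prescribed relations to them. Tarski's
decision method tells us whether the required points exist in the real plane.
It does not tell us whether ruler and compass can find them. The famous
impossibility proofs concern problems with finitely many solutions, where
one can compute a Galois group. But a problem may leave the figure free to
move. Then we must decide whether a variety of positive dimension has a point
whose coordinates are obtained from the data by square roots, and nothing in
the problem says how many square roots might be needed.

The question has a natural place in Tarski's axiomatic geometry. A construction
problem is a $\forall\exists$ sentence. Beeson \cite{beeson-tarski} formulated
Tarski's ruler and compass geometry so that its terms denote ruler and compass
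constructions, and observed that a classical proof of a $\forall\exists$
sentence then yields finitely many constructions, at least one of which
works for any given data. So one would like an algorithm that decides whether
such a sentence is provable. We show that there is none. Our logic is
classical throughout, and constructions may use case distinctions freely.

To state the result algebraically we need two definitions. An ordered field is
{\em Pythagorean} if every sum of squares in it is a square. A {\em $d$-tower}
over a field $K$ is a field reached from $K$ by finitely many extensions,
each of degree at most $d$. Ruler and compass constructions stay within
$2$-towers over the field of the data.

\begin{Theorem}\label{theorem:main}
Let $d\ge2$. There are a non-recursive set $H$ of natural numbers and a computable
sequence of polynomials $P_n(t_1,t_2,t_3,{\bf y})$ with integer coefficients,
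in a list of unknowns ${\bf y}$ that does not depend on $n$, with the following properties.
\smallskip

(i) If $n\in H$, then for every Pythagorean field $E$ and all $t_1,t_2,t_3\in E$,
the equation $P_n=0$ has a solution in $E$.
\smallskip

(ii) If $n\notin H$, and $t_1,t_2,t_3$ are algebraically independent real numbers,
then $P_n=0$ has no real solution in any $d$-tower over $\Q(t_1,t_2,t_3)$.
\end{Theorem}

The gap between the two cases is wide. In case (i) the problem can be solved
for all data, even with Hilbert's tools, which are weaker than ruler and
compass. In case (ii) it cannot be solved for generic data, even with much stronger
instruments. The geometric consequences are drawn in \S\ref{section:meta}.

The difficulty is that repeated square roots create a great many new points on a
variety, and there is no known way to describe them all. We avoid having to do so. In a
$d$-tower, every ramification index and residue degree is prime to every prime larger than
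$d$. We use two such primes, $\ell$ and $p$. The prime $\ell$ allows us to
express $p$-adic inequalities by equations (\S\ref{section:norms}). The prime $p$
allows us to express that the reduction of a function modulo $p$ is a constant
(\S\ref{section:constants}). This constant may differ from one conjugate of the function
to another, so a solution of our equations determines a finite set of constants. We arrange that going
once around a certain loop of valuations permutes this set according to a prescribed algebraic relation
(\S\ref{section:loop}). Thus the relation has a cycle. Conversely, a suitable
cycle gives a solution (\S\ref{section:solutions}). Finally we choose the relation
so that it has a suitable cycle just when a given machine halts (\S\ref{section:machines}).

The three parameters are used essentially. We do not settle the corresponding question for
problems without parameters, which is Hilbert's tenth problem for the field of constructible numbers.

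\section{Tarski, Ziegler, and Hilbert's tenth problem}

\subsection{Decision problems in geometry}
We refer to the axioms of Tarski's plane geometry other than continuity as (A1)--(A10). Their models
are the planes over Pythagorean fields. With line-circle continuity added, the
models are the planes over Euclidean fields, that is, ordered fields in which positive
elements are squares. With the full continuity schema they are the planes over real
closed fields, and the theory is decidable. For these facts see
\cite{tarski1959,schwabhauser,beeson-tarski}.

Tarski conjectured that no finitely axiomatized subtheory of his geometry is decidable,
and Ziegler \cite{ziegler} proved it. Tarski also asked about the first-order
theory of the field of constructible numbers. Mazur, Rubin, and Shlapentokh
\cite{mrs} showed that it is undecidable, building on Videla's definition of
the algebraic integers in that field \cite{videla}. Both results use sentences with more
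quantifier alternations than a construction problem has. On the other side, the universal
theorems of ruler and compass geometry are decidable, since they are just the universal
sentences true in the real plane. See \cite{beeson-proof,makowsky} for discussions of
these fragments. As far as we know, the $\forall\exists$ case has remained open.

\subsection{Constructions without square roots}
If only rational operations are allowed, solvability of a construction problem is
Hilbert's tenth problem over the field of the data. Denef \cite{denef} proved that
undecidable for $\Q(t)$ and $\R(t)$, and the case of $\Q$ has recently been
settled negatively as well \cite{openai}. Those results do not carry over to ruler and compass.
For example, Denef's method uses an elliptic curve whose points are known
explicitly. Once square roots are allowed, the curve has points with every
$x$-coordinate.

\subsection{Sources of the method}
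Several ingredients of our proof have precedents. Norm equations of odd degree that
survive in towers of quadratic extensions were used by Videla \cite{videla}.
Kim and Roush \cite{kim-roush} used equations that are controlled by a $p$-adic valuation
on a function field, and Kato's local-global principles have been used to define
valuations, for example by Dittmann and Pop \cite{dittmann-pop}. The telescoping
Artin--Schreier identity in \S\ref{section:constants} is the one Pheidas \cite{pheidas} used to
define powers of Frobenius. That inseparable points at infinity restrict poles is familiar
from the study of wound unipotent groups \cite{oesterle}, and loops in the reduction of
a curve are a known source of obstructions to rational points \cite{cps}. What we believe
to be new is the way of forcing constants in \S\ref{section:constants}, and its
use to transport a finite set around a loop.

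\section{Notation and cited theorems, for reference}\label{section:notation}

\subsection{Valuations in towers}
Valuations are written additively and may have any rank. If $v$ is a valuation, and we compose it
with a valuation of its residue field, we call the result $\tv$ a {\em refinement} of $v$.
Then $v(f)>v(g)$ implies $\tv(f)>\tv(g)$. We use the basic facts about extending
valuations and Hensel's lemma freely \cite{engler-prestel}. The fundamental inequality
$ef\le[L:K]$, applied to each step of a tower, gives:
\begin{quote}
(T) If $L$ is a valued $d$-tower over $K$, then its residue field is a $d$-tower over the residue
field of $K$, and its ramification index is a product of integers not exceeding $d$.
\end{quote}

\subsection{Three primes and an algebra}
Fix $d\ge2$. Choose a prime $\ell>d$ and a prime $p'\equiv1\pmod\ell$. Let $U$ be the
subfield of degree $\ell$ of the $p'$-th cyclotomic field, and let $\sigma$ generate its Galois
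group. Choose a prime $p>\ell$ that is inert in $U$, and put
$$\pi=pp',\qquad q=\pi^\ell.$$
For ruler and compass we may take $\ell=3$, $p'=7$, and $p=5$. Let $D$ be the cyclic algebra
$$D=\bigoplus_{i=0}^{\ell-1}U\Pi^i,\qquad \Pi^\ell=p,\qquad \Pi u=\sigma(u)\Pi .$$
It splits at every place of $\Q$ except possibly $p$ and $p'$. Its reduced norm $\Nrd$
is a form of degree $\ell$ in $\ell^2$ variables with rational coefficients. We say
that $f$ is a {\em reduced norm over} a field $F$ of characteristic zero if this form represents
$f$ over $F$; this includes $f=0$.

\subsection{Three theorems from Galois cohomology}
Write $H^3(F)$ for $H^3(F,\mu_\ell^{\otimes2})$. We use the following results, in
Lemma~\ref{lemma:complete} only.
\smallskip

(MS) {\em If $F$ has characteristic zero, then $f\in F^*$ is a reduced norm over $F$ if and
only if $[D]\cup(f)=0$ in $H^3(F)$} \cite[Theorem 12.2]{merkurjev-suslin}.
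\smallskip

(K1) {\em Let $F$ be a function field in one variable with constant field a number field $k$.
An element of $H^3(F)$ that vanishes in $H^3(Fk_{\mathfrak p})$ for every place $\mathfrak p$ of $k$
is zero} \cite[Theorem 0.8(2)]{kato}.
\smallskip

(K2) {\em Let $F$ be a function field in one variable over a finite extension of $\Q_{p_0}$,
where $p_0\neq\ell$. Take a regular proper flat model of $F$ over the ring of integers. An element
of $H^3(F)$ whose residues at all points of codimension one of the model vanish is zero}
\cite[Proposition 5.2]{kato}.

\subsection{Two arcs of valuations}
Let $K=\Q(x,a,b)$, with $x,a,b$ algebraically independent, and put
$$\rho=x(x-1)^{\ell-1},\qquad g_0=\frac q{x-q},\qquad g_1=\frac q{x-1-q}.$$
Let $v_p$ be the $p$-adic valuation of $\Q$, with $v_p(p)=1$. For $j\in\{0,1\}$ and real
$r\in[0,\ell]$, define a valuation on $K$ by
$$v_{j,r}\Big(\sum c_{ikm}(x-j)^ia^kb^m\Big)=\min\,\big(v_p(c_{ikm})+ir\big).$$
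For fixed $j$ these valuations form {\em arc $j$}. The two arcs begin at the same valuation
$v_{0,0}=v_{1,0}$, which we call the {\em center}. The following facts are standard or immediate.
\smallskip

(V1) For $f\in K^*$, the value $v_{j,r}(f)$ is continuous in $r$.
\smallskip

(V2) The residue field of $v_{j,r}$ is the rational function field $\F_p(a,b)$ if $r$ is irrational, and
$\F_p(\tau,a,b)$ if $r$ is rational. For $r=\ell$ we may take $\tau$ to be the residue of $(x-j)/q$.
\smallskip

(V3) On arc $j$ we have $v(g_{1-j})=\ell$ and $0\le v(\rho)\le\ell(\ell-1)$.
\smallskip

A valuation $v$ on a finite extension of $K$ is {\em over arc $j$} if it extends some $v_{j,r}$.
We say that $f$ is {\em constant at $v$} if $v(f)\ge0$ and the residue of $f$ is algebraic over $\F_p$.

\section{Inequalities from reduced norms}\label{section:norms}

\begin{Definition}
$\Norm(c,e,h)$ is the existential formula saying that
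$$1+\pi h^\ell+\pi^2c\,e^\ell$$
is a reduced norm. $\Int(e)$ is the formula $\Norm(\rho,e^\ell,0)$.
\end{Definition}

The first of these says, roughly, that $e$ is not much larger than $1$ or $h$. The second says that
$e$ is nearly integral on both arcs. We must show both that the formulas imply such inequalities
and that they can be satisfied.

\subsection{What the formulas imply}

\begin{Lemma}\label{lemma:values}
Let $L$ be a field of characteristic zero with a valuation $\tv$ whose value group is $\Gamma$.
Suppose the residue field is a finite extension of $\F_p$ of degree prime to $\ell$, and
$\tv(p)\notin\ell\Gamma$. Then every nonzero reduced norm over $L$ has its value in
$\Z\,\tv(p)+\ell\Gamma$.
\end{Lemma}

\Proof Since $p$ is inert in $U$, the extension $UL/L$ has degree $\ell$ and residue degree $\ell$.
So $\tv$ extends uniquely to $UL$, with the same value group, and the extension is invariant under
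$\sigma$. Extend it further to $UL(p^{1/\ell})$. Over that field, represent $u\in UL$ by the diagonal
matrix of its conjugates, and $\Pi$ by $p^{1/\ell}$ times a cyclic permutation matrix. The reduced norm of
$\sum u_i\Pi^i$ is the determinant of its matrix. A nonzero term $u_i\Pi^i$ contributes one entry to each row and
column, all of value $\tv(u_i)+i\,\tv(p)/\ell$. Different terms occupy different positions, and
have different values because $\tv(p)\notin\ell\Gamma$. Hence the expansion of the determinant has a
unique term of least value. That value is $\ell\,\tv(u_i)+i\,\tv(p)$ for some $i$. \done

\begin{Lemma}\label{lemma:sound}
Let $L$ be a $d$-tower over $K$, and let $v$ be a valuation of $L$ over one of the arcs. Let $c$ be one of
$\rho,a,a^{-1},b,b^{-1}$. If $\Norm(c,e,h)$ holds in $L$, then
$$v(e)\ge\min(0,v(h))-\frac{2+v(c)}\ell .$$
In particular, $\Int(e)$ implies $v(e)>-1$.
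\end{Lemma}

\Proof Say $v$ extends $v_{j,r}$. Refine $v_{j,r}$ to the valuation of $K$ given by
$$\sum c_{ikm}(x-j)^ia^kb^m\ \longmapsto\ \min\,\big(v_p(c_{ikm})+ir,\ i,\ k,\ m\big),$$
where $\R\times\Z^3$ is ordered lexicographically. Its residue field is $\F_p$, and the
values of $p$, $x-j$, $a$, $b$ are a basis of its value group. The value of $\rho$ is $1$ or $\ell-1$
times the value of $x-j$. This valuation extends to a refinement $\tv$ of $v$; let $\Gamma$ be the value group of $\tv$.
By (T), Lemma~\ref{lemma:values} applies to $\tv$, and $\tv(p)$ and $\tv(c)$ are linearly
independent in $\Gamma/\ell\Gamma$.

If the inequality fails, then $\pi^2ce^\ell$ has smaller value under $v$, and hence under $\tv$, than
both $1$ and $\pi h^\ell$. The sum of the three then has value congruent to $2\tv(p)+\tv(c)$ modulo
$\ell\Gamma$. By Lemma~\ref{lemma:values} it is not a reduced norm.

For the last assertion, (V3) gives $v(e)\ge-(\ell^2-\ell+2)/\ell^2$, and $\ell\ge3$. \done

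\subsection{When the formulas hold}
In the other direction we have a result only for function fields in one variable. Our equations will be
arranged so that this is enough.

\begin{Lemma}\label{lemma:complete}
Let $F$ be a function field in one variable over a number field, and let $c,e,h\in F$ with $c\neq0$.
Suppose that for every valuation $w$ of $F$ with $w(\pi)>0$, either $w(c)$ is divisible by $\ell$ in the
value group of $w$, or
$$w(ce^\ell)\ge\min(0,\ell\,w(h)).$$
Then $\Norm(c,e,h)$ holds in $F$.
\end{Lemma}

\Proof Put $f=1+\pi h^\ell+\pi^2ce^\ell$. We may assume $f\ne0$. By (MS) and (K1), it is enough
to show that $\xi=[D]\cup(f)$ vanishes over $Fk_{\mathfrak p}$ for each place $\mathfrak p$ of the constant
field $k$. This is clear unless $\mathfrak p$ lies over a prime $p_0$ dividing $\pi$. In that case $\pi$ is
a uniformizer of $\Q_{p_0}$, so over $\Q_{p_0}$ we have $[D]=\chi\cup(\pi)$ for an unramified character $\chi$ of
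order dividing $\ell$.

We apply (K2). Let $w_1$ be the discrete valuation of $Fk_{\mathfrak p}$ at a point of codimension one of the model, and
$\kappa$ its residue field. The residue of $\xi$ at $w_1$ is the Brauer class $\pm\chi\cup(t)$, where $t\in\kappa$ is the
residue class of $\pi^{w_1(f)}/f^{w_1(\pi)}$. Now $\kappa$ is a local field or a global function field.
In either case this Brauer class vanishes if $\ell$ divides $w_2(t)$ for every place $w_2$ of $\kappa$; in the local
case we mean its one canonical valuation. (The local invariant at $w_2$ is a multiple of $w_2(t)$, since $\chi$ is unramified.)
Let $w$ be the composite of $w_1$ and $w_2$, with values in $\Z^2$. Then $w(\pi)>0$, and $w_2(t)$ is, up to sign, the
determinant of $w(\pi)$ and $w(f)$. So we need only show that these two vectors are linearly dependent modulo $\ell$.

We may assume $w(\pi)\notin\ell\Z^2$. Then $1$ and $\pi h^\ell$ have different values, so $w(1+\pi h^\ell)$ is the
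smaller of them, and lies in $\Z w(\pi)+\ell\Z^2$. Apply the hypothesis to the restriction of $w$ to $F$. If
$w(c)\in\ell\Z^2$, then the nonzero terms among the three terms of $f$ have values in distinct classes $0$, $w(\pi)$, $2w(\pi)$ modulo
$\ell$, and $w(f)$ is in one of these classes. Otherwise
$$w(\pi^2ce^\ell)\ge2w(\pi)+\min(0,\ell\,w(h))>\min(0,w(\pi h^\ell)),$$
and so $w(f)=w(1+\pi h^\ell)$. In both cases $w(f)\in\Z w(\pi)+\ell\Z^2$. \done

The next lemma lets us give special values to the variable, without regard to denominators in the representation of a reduced norm.

\begin{Lemma}\label{lemma:specialize}
Let $C$ be a field of characteristic zero. If $f\in C[[\epsilon]]$ is a reduced norm over $C((\epsilon))$,
then $f(0)$ is a reduced norm over $C$.
\end{Lemma}

\Proof Write $\Nrd(\delta)=f\delta_0^\ell$, where $\delta_0$ and the coordinates of $\delta$ lie in
$C[[\epsilon]]$ and are not all divisible by $\epsilon$. Set $\epsilon=0$. If $\delta_0(0)\neq0$ we are finished.
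Otherwise $D\otimes C$ has a nonzero element of reduced norm zero. Since its degree is prime, it is then
a matrix algebra, and every element of $C$ is a reduced norm. \done

\section{Forcing a function to be constant}\label{section:constants}

The idea is easiest to see in characteristic $p$. Consider the equations
$$y_+^p-z^pa=\omega_+^p-\omega_+,\qquad y_-^p-z^pa^{-1}=\omega_-^p-\omega_-,\qquad y_+y_-=z^2 .$$
If $z$ lies in the field with $p^m$ elements, they have a solution with $y_\pm=(z^pa^{\pm1})^{p^{m-1}}$, because
$X^{p^m}-X$ always has the form $\omega^p-\omega$. On the other hand, at a pole of $z$, one of $y_\pm/z$ is finite, and
the corresponding equation shows that $a$ is a $p$-th power in the residue field. If we impose the same
equations for $b$, then $b$ is a $p$-th power there too. In a $d$-tower this cannot happen to both
$a$ and $b$, so $z$ has no poles. Notice that the degree of the solution grows with $m$. Thus infinitely many constants are
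allowed, although a transcendental $z$ is not.

\subsection{Poles in characteristic $p$}

\begin{Lemma}\label{lemma:pole}
Let $\kappa$ be a $d$-tower over $\F_p(a,b)$ or $\F_p(\tau,a,b)$, and let $z\in\kappa$ be transcendental over $\F_p$.
Then $\kappa$ has a valuation at which $z$ has negative value, and at which one of $a$, $b$ is a unit whose residue is not a $p$-th power.
\end{Lemma}

\Proof The ground field is the function field of a product $Y$ of two or three projective lines. The normalization
of $Y$ in $\kappa$ is a normal projective variety, so $z$ has a pole along some prime divisor on it. This lies over
a prime divisor $\Delta$ of $Y$. By (T), its function field has degree prime to $p$ over the function field of $\Delta$.
An element that is not a $p$-th power cannot become one in such an extension. So it suffices to find
one of $a$, $b$ that is a unit along $\Delta$, and is not a $p$-th power on $\Delta$.

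If $\Delta$ is given by setting a coordinate equal to $0$ or $\infty$, the other coordinates are independent
variables on $\Delta$, and one of them is $a$ or $b$. Otherwise $a$ and $b$ are units along $\Delta$, which is defined by an irreducible polynomial
$G$. The differentials of the function field of $\Delta$ are spanned by those of the coordinates, subject to the single relation
$dG=0$. So $da$ and $db$ do not both vanish on $\Delta$, whereas the differential of a $p$-th power does vanish. \done

\subsection{The equations in characteristic zero}
We now replace the equations above by congruences, which we express by the formulas of \S\ref{section:norms}.

\begin{Definition}\label{definition:const}
For $j\in\{0,1\}$, the existential formula $\Const_j(z)$ says that there are $Z,e_1,e_2$, and
$y_c,\omega_c,e_c$ for each $c\in\{a,a^{-1},b,b^{-1}\}$, such that
\begin{gather}
Z-z=g_{1-j}e_1+pe_2,\qquad \Int(e_1),\qquad \Int(e_2),\label{eq:c1}\\
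y_ay_{a^{-1}}=y_by_{b^{-1}}=Z^{2\ell},\label{eq:c2}\\
\omega_c^p-\omega_c-y_c^p+z^{\ell p}c=pe_c,\qquad \Norm(c,\,z^pe_c,\,\omega_c^p).\label{eq:c3}
\end{gather}
\end{Definition}

\begin{Lemma}\label{lemma:const}
Let $L$ be a $d$-tower over $K$ in which $\Const_j(z)$ holds. Then $z$ is constant at every valuation $v$ of $L$ over arc $j$.
\end{Lemma}

\Proof Suppose $z$ is not constant at $v$. Then $v(z)\le0$. We claim there is a refinement $\tv$ of $v$ with $\tv(z)<0$, at
which one of $a$, $b$ is a unit whose residue is not a $p$-th power. If $v(z)<0$, then $v$ itself will do, by (V2) and (T).
If $v(z)=0$, compose $v$ with the valuation that Lemma~\ref{lemma:pole} provides for the residue of $z$.
By symmetry we may suppose the unit in question is $a$.

By (\ref{eq:c1}), (V3), and Lemma~\ref{lemma:sound}, we have $v(Z-z)>0$. Hence $\tv(Z)=\tv(z)$. By (\ref{eq:c2}),
we can choose $c\in\{a,a^{-1}\}$ with $\tv(y_c)\ge\ell\,\tv(z)$. Write $y$, $\omega$, $e$ for $y_c$, $\omega_c$, $e_c$. Then
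$$\theta=(y/z^\ell)^p-c$$
is a unit at $\tv$ whose residue is not a $p$-th power, and the equation in (\ref{eq:c3}) reads
\begin{equation}\label{eq:fierce}
z^{\ell p}\theta=\omega^p-\omega-pe .
\end{equation}
Since $v(z)\le0$ and $v(c)=0$, Lemma~\ref{lemma:sound} gives
$$v(pe)\ge1+v(z^pe)\ge1-\frac2\ell+\min(0,p\,v(\omega))>\min(0,p\,v(\omega)).$$
Therefore $\tv(pe)>\min(0,p\,\tv(\omega))$. The left side of (\ref{eq:fierce}) has negative value under $\tv$, so
$\tv(\omega)<0$, and $\omega^p$ is the unique term of least value on the right. It follows that $\theta$ has the same residue as
$(\omega/z^\ell)^p$, which is a contradiction. \done

\begin{Lemma}\label{lemma:witnesses}
Let $C$ be a field of characteristic zero, let $z,a,b\in C$ with $ab\ne0$, and let $Z=z^{p^m}$ with $m\ge1$. Then
(\ref{eq:c2}) and (\ref{eq:c3}) can be satisfied in $C$.
\end{Lemma}

\Proof Let $W(X)=X+X^p+\dots+X^{p^{m-1}}$. Then
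$$W^p-W-X^{p^m}+X=p\,G(X)$$
for a polynomial $G$ with integer coefficients and degree less than $p^m$. We claim that $\Norm(X,G,W^p)$ holds in $\Q(X)$.
Let $w$ be any valuation of $\Q(X)$. If $w(X)\ge0$, then $w(XG^\ell)\ge0$. If $w(X)<0$, then
$$w(XG^\ell)\ge\big(1+\ell(p^m-1)\big)w(X)\ge\ell p^mw(X)=\ell\,w(W^p).$$
So the claim follows from Lemma~\ref{lemma:complete}.

For each $c$ put $X_c=z^{\ell p}c$, and take
$$y_c=X_c^{p^{m-1}},\qquad \omega_c=W(X_c),\qquad e_c=G(X_c).$$
The equations in (\ref{eq:c2}) and (\ref{eq:c3}) hold. Embed $\Q(X)$ in $C((\epsilon))$ by $X\mapsto X_c+\epsilon$.
Lemma~\ref{lemma:specialize} gives $\Norm(X_c,e_c,\omega_c^p)$ in $C$. Since $X_ce_c^\ell=c(z^pe_c)^\ell$, this is the
condition required in (\ref{eq:c3}). \done

\section{From solutions to cycles}\label{section:loop}

\subsection{The system of equations attached to a relation}
By a {\em relation} we mean a finite list $R$ of polynomials $R_i({\bf u},{\bf u}')$ with integer coefficients, where
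${\bf u}$ and ${\bf u}'$ are $k$-tuples of variables. A {\em cycle of length $N$} for $R$ in a ring $A$ is a sequence
${\bf u}_0,\dots,{\bf u}_{N-1}$ in $A^k$ such that every $R_i$ vanishes at $({\bf u}_m,{\bf u}_{m+1})$ for every $m$ modulo $N$.

Let $\Small(f)$ be the formula
$$\exists e_0,e_1\,\big(f=g_0e_0+g_1e_1\ \land\ \Int(e_0)\ \land\ \Int(e_1)\big).$$
In a $d$-tower over $K$ it implies $v(f)>0$ at every valuation over the center, by (V3) and Lemma~\ref{lemma:sound}.

\begin{Definition}\label{definition:system}
The system $\Sigma(R)$ consists of the following conditions on $s$, ${\bf u}$, ${\bf u}'$, for all applicable $i$:
\begin{gather}
s^2=(1+g_0)(1+g_1),\label{eq:s1}\\
\Const_0(u_i),\qquad \Const_1(u_i'),\label{eq:s2}\\
\Small\big((1+s)(u'_i-u_i)\big),\qquad \Small\big((1-s)R_i({\bf u},{\bf u}')\big).\label{eq:s3}
\end{gather}
\end{Definition}

When the existential quantifiers are written out, this is a finite system of polynomial equations over $K$.
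It can be computed from $R$, and its number of unknowns depends only on $k$ and the number of polynomials in $R$.

\subsection{The loop}
Let $K_1=K(s)$, with $s$ as in (\ref{eq:s1}). It is a quadratic extension, since $s^2$ has a simple zero at $x=0$.
At the center $s^2$ has residue $1$. So the center has two extensions to $K_1$, with the same residue field as the center:
one, $v_+$, where $s$ has residue $1$, and its conjugate $v_-$, where $s$ has residue $-1$. At the far end of each arc
the two sheets come together. Thus the valuations of $K_1$ over the two arcs form a loop, and each arc gives a path from $v_+$ to $v_-$.
The next lemma is all we need of this picture.

\begin{Lemma}\label{lemma:transport}
Fix $j\in\{0,1\}$. If $f\in K_1$ is constant at every valuation of $K_1$ over arc $j$, then $f$ has the same residue
at $v_+$ and at $v_-$, and this residue lies in $\F_p$.
\end{Lemma}

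\Proof Let $\delta$ be the difference of $f$ and its conjugate over $K$. Then $\delta=sf_1$ for some $f_1\in K$, so
$\delta^2\in K$, and $\delta^2$ is constant at every $v_{j,r}$. By (V2) its residue lies in $\F_p$. So for each $r$,
exactly one of the conditions
$$v_{j,r}(\delta^2)>0,\qquad v_{j,r}(\delta^{2(p-1)}-1)>0$$
holds. Both are open conditions on $r$, by (V1), so the same one holds throughout $[0,\ell]$.

At $r=\ell$, the residue of $s^2$ is $\tau/(\tau-1)$. This is not a constant times a square in $\F_p(\tau,a,b)$, so
$\delta^2=s^2f_1^2$ cannot have a nonzero constant residue there. Hence the first condition holds throughout. At $r=0$
it says that $f$ has equal residues at $v_+$ and $v_-$. They lie in $\F_p$ by (V2). \done

\begin{Theorem}\label{theorem:cycles}
If $\Sigma(R)$ has a solution in a $d$-tower over $K$, then $R$ has a cycle in $\overline\F_p$ whose length is not divisible by $p$.
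\end{Theorem}

\Proof Let $L$ be the tower. It contains $K_1$, and $N=[L:K_1]$ is prime to $p$. Let $\iota$ range over the $N$
embeddings of $L$ in an algebraic closure $\overline K$ over $K_1$. Form the polynomial
$$\Theta(T_0,\dots,T_k)=\prod_\iota\Big(T_0+\sum_iT_i\,\iota(u_i)\Big),$$
whose coefficients lie in $K_1$. Extend any valuation of $K_1$ over arc $0$ to $\overline K$. Its composite with
$\iota$ is a valuation of $L$ over arc $0$, so each $\iota(u_i)$ is constant there, by (\ref{eq:s2}) and Lemma~\ref{lemma:const}.
Thus Lemma~\ref{lemma:transport} applies to the coefficients of $\Theta$, and $\Theta$ has the same reduction in
$\F_p[T_0,\dots,T_k]$ at $v_+$ and at $v_-$.

Choose extensions of $v_+$ and $v_-$ to $\overline K$, and identify the algebraic closure of $\F_p$ in each residue field with $\overline\F_p$.
Let $S_+$ and $S_-$ be the resulting multisets of residues of the $N$ tuples $\iota({\bf u})$. They can be read off from the linear factors of the reduction
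of $\Theta$, so $S_+=S_-$. Define $S'_+$ and $S'_-$ in the same way from ${\bf u}'$. Using arc $1$, we obtain $S'_+=S'_-$.

At $v_+$ the factor $1+s$ is a unit, so by (\ref{eq:s3}) the tuples $\iota({\bf u})$ and $\iota({\bf u}')$ have the same residue. Therefore
$$S_-=S_+=S'_+=S'_- .$$
At $v_-$ the factor $1-s$ is a unit, so by (\ref{eq:s3}) the residues ${\bf u}_\iota$ and ${\bf u}'_\iota$ at $v_-$ satisfy all the equations
$R_i({\bf u}_\iota,{\bf u}'_\iota)=0$. Since $S_-=S'_-$, there is a permutation $\phi$ of the embeddings with
${\bf u}'_\iota={\bf u}_{\phi(\iota)}$. Every cycle of $\phi$ gives a cycle for $R$. Their lengths add up to $N$, so one of them is prime to $p$. \done

\section{From cycles to solutions}\label{section:solutions}

In this section $M\ge4$ is a power of $2$, $\eta$ is a primitive $M$-th root of unity, and $\Lambda=\Z[\frac12,\eta]$. The
difference of two distinct $M$-th roots of unity divides $2$, and so is a unit of $\Lambda$. In particular $1+\eta^{\pm1}$ is a unit.

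\subsection{A covering of the loop}
We need two algebraic functions $\zeta_0$ and $\zeta_1$, such that $\zeta_j$ reduces to a root of unity along arc $j$.
They should agree at $v_+$ and differ by a root of unity at $v_-$. In an algebraic closure of $\Q(x)$, take $s$ as in (\ref{eq:s1}) and define
$$\lambda_\pm=\frac{(1+s)+\eta^{\pm1}(1-s)}2,\qquad A_\pm=1+x(\lambda_\pm^M-1),$$
$$\zeta_0^M=\frac{A_+}{A_-},\qquad \zeta_1=\zeta_0\,\frac{\lambda_-}{\lambda_+}.$$
The $\lambda_\pm$ are nonzero since $s$ is transcendental, and the $A_\pm$ are nonzero since they take the value $1$ at $x=0$.
The quotients are there to give modulus one when $x$ and $s$ are real.

Let $F=\Q(x,\eta,s,\zeta_0)$, and let $\O\subset F$ be the $\Lambda$-algebra generated by
$$x,\quad g_0,\quad g_1,\quad s,\quad \lambda_+^{-1},\quad\lambda_-^{-1},\quad \zeta_0,\quad
\frac{\zeta_0^M-1}{g_1},\quad\frac{\zeta_1^M-1}{g_0}.$$

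\begin{Lemma}\label{lemma:cover}
$\Int(e)$ holds in $F$ for every $e\in\O$.
\end{Lemma}

\Proof Let $w$ be a valuation of $F$ with $w(\pi)>0$, such that $w(\rho)$ is not divisible by $\ell$. By
Lemma~\ref{lemma:complete}, it suffices to show that $w\ge0$ on $\O$, which contains $\rho$. Certainly $w\ge0$ on $\Lambda$, since $\pi$ is odd.

If $w(x)<0$ then $w(\rho)=\ell\,w(x)$, and if $x$ and $x-1$ are units then $w(\rho)=0$. So there is exactly one
$j\in\{0,1\}$ with $w(x-j)>0$. Put $y=x-j$. Then $w(y)$ is not divisible by $\ell$, so $w(y)\ne w(q)$, and
$w(y-q)=\min(w(y),w(q))$. Since $g_j=q/(y-q)$, and the denominator of $g_{1-j}$ is a unit, we have
\begin{equation}\label{eq:g}
0\le w(g_j)\le w(q)=w(g_{1-j}),\qquad w(yg_j)\ge w(q).
\end{equation}
Hence $w(s^2-1)\ge w(g_j)\ge0$. If $w(y)<w(q)$, then $w(g_j)>0$ and $s$ has residue $\pm1$. If $w(y)>w(q)$, then $1+g_j=y/(y-q)$
has positive value and $s$ has residue $0$. So each $\lambda_\pm$ has the same residue as $1$, $\eta^{\pm1}$, or
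$(1+\eta^{\pm1})/2$, and is a unit.

As a polynomial in $s$ over $\Lambda$, $\lambda_\pm^M-1$ vanishes at $1$ and $-1$. It is therefore divisible by $s^2-1$, and $w(\lambda_\pm^M-1)\ge w(g_j)$. Now put
$$B_0^\pm=A_\pm-1=x(\lambda_\pm^M-1),\qquad
B_1^\pm=\frac{A_\pm}{\lambda_\pm^M}-1=\frac{(x-1)(\lambda_\pm^M-1)}{\lambda_\pm^M}.$$
By (\ref{eq:g}), we have $w(B_j^\pm)\ge w(g_{1-j})>0$ and $w(B_{1-j}^\pm)\ge w(g_j)$. The first inequality shows that the $A_\pm$ are units, and hence so are $\zeta_0$, $1+B_0^\pm$, and $1+B_1^\pm$.
Finally, for $i=0,1$,
$$\zeta_i^M-1=\frac{B_i^+-B_i^-}{1+B_i^-},$$
so $w(\zeta_i^M-1)\ge w(g_{1-i})$. Thus every generator of $\O$ has non-negative value. \done

\subsection{Solving the system}

\begin{Theorem}\label{theorem:solutions}
Suppose $R$ has a cycle of length $M/2$ in $\Lambda$. Let $E$ be a Pythagorean field, and give $x,a,b$ values in $E$ such that
$x-q-1$ is a nonzero square and $ab\neq0$. Then $\Sigma(R)$, with these values, has a solution in $C=E(\sqrt{-1})$.
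\end{Theorem}

\Proof We first satisfy (\ref{eq:s1}), (\ref{eq:s3}), and the conditions (\ref{eq:c1}) in the field $F$. Let the cycle be
${\bf u}_0,\dots,{\bf u}_{M/2-1}$. By Lagrange interpolation there is a tuple $\Psi$ of polynomials over $\Lambda$ with
$$\Psi(\eta^{-i})={\bf u}_{\lfloor i/2\rfloor}\qquad(0\le i<M).$$
Then each $R_i$ vanishes at $(\Psi(\theta),\Psi(\theta\eta^{-2}))$ whenever $\theta^M=1$. Put
$${\bf u}=\Psi(\zeta_0),\qquad{\bf u}'=\Psi(\zeta_1).$$

Regard the expressions $(1+s)(u'_i-u_i)$ and $(1-s)R_i({\bf u},{\bf u}')$ as elements of the ring $\Lambda[s,\zeta_0,\lambda_+^{-1}]$, with $s$ and $\zeta_0$
treated for the moment as indeterminates. When $s=1$ we have $\zeta_1=\zeta_0$, and when $s=-1$ we have $\zeta_1=\zeta_0\eta^{-2}$. So
these expressions vanish at all $2M$ points with $s^2=1$ and $\zeta_0^M=1$. The quotient of the ring by $(s^2-1,\zeta_0^M-1)$ is the
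product of $2M$ copies of $\Lambda$, one for each point, so the expressions lie in that ideal. Returning to $F$, they lie in $g_0\O+g_1\O$. This gives
(\ref{eq:s3}), with witnesses $e_0,e_1\in\O$, by Lemma~\ref{lemma:cover}.

Choose $m\ge1$ with $p^m\equiv1\pmod M$. Raising to the power $p^m$ is the identity on $\Lambda/p\Lambda$, and hence on
$\Lambda[T]/(p,T^M-1)$, which is a product of copies of $\Lambda/p\Lambda$. So for any $z\in\Lambda[\zeta_j]$,
$$z^{p^m}-z\in(\zeta_j^M-1)\O+p\,\O\subset g_{1-j}\O+p\,\O .$$
This gives (\ref{eq:c1}) for each $u_i$ with $j=0$, and for each $u'_i$ with $j=1$, with $Z=z^{p^m}$ and with witnesses in $\O$.

Next we transfer this solution to $C$. Let $x_0\in E$ be the value assigned to $x$. Every $\theta\in C$ of modulus one has a square root of modulus one in $C$,
namely $(1+\theta)/|1+\theta|$ if $\theta\neq-1$, and $\sqrt{-1}$ otherwise. Hence $T^M-\theta$ splits in $C$; in particular
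$C$ contains a primitive $M$-th root of unity, which we identify with $\eta$. The numbers $x_0$, $x_0-1$, $x_0-q$, and $x_0-q-1$ are
nonzero sums of squares, and so are nonzero squares. Therefore (\ref{eq:s1}) has a solution $s_0\in E$ at $x=x_0$, and $s_0^2>1$.
The corresponding values of $\lambda_+$ and $\lambda_-$ are complex conjugates, with
$$|\lambda_\pm|^2=1+\tfrac12(s_0^2-1)(1-\operatorname{Re}\eta)>1 .$$
So the values of $A_\pm=x_0\lambda_\pm^M-(x_0-1)$ are nonzero complex conjugates, and their quotient has modulus one.

By Hensel's lemma, the embedding $x\mapsto x_0+\epsilon$ of $\Q(x,\eta)$ in $C((\epsilon))$ now extends first to $s$ and then to $\zeta_0$, since
both defining polynomials split. It carries $\O$ into $C[[\epsilon]]$. Set $\epsilon=0$. The polynomial equations we have verified remain true,
and so do the conditions $\Int(e)$, by Lemma~\ref{lemma:specialize}. The remaining conditions, (\ref{eq:c2}) and (\ref{eq:c3}),
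can be satisfied in $C$ by Lemma~\ref{lemma:witnesses}. \done

\section{Counter machines}\label{section:machines}

A counter machine has finitely many states, including a start state and a halt state, and finitely many counters holding natural numbers.
In each state other than the halt state it has one instruction. This either increments a counter, or tests a counter and decrements it if it is not zero; the next state
is specified in each case. Fix a machine for which the set $H$ of those $n$ such that it halts, when started with $n$ in the first counter
and zero in the others, is not recursive \cite{minsky}.

\begin{Lemma}\label{lemma:machine}
One can compute relations $R^{(n)}$, with the number of variables and the number of polynomials independent of $n$, such that:
\smallskip

(i) if $n\in H$, then for some power of two $M\ge4$, $R^{(n)}$ has a cycle of length $M/2$ in $\Lambda$;
\smallskip

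(ii) if $n\notin H$, then every cycle for $R^{(n)}$ in $\overline\F_p$ has length divisible by $p$.
\end{Lemma}

\Remark We store the number $m$ as a power $\beta^m$. In $\overline\F_p$ the base $\beta$ has finite order, so we must forbid
the counters to wrap around. We also need a clock, to exclude cycles that never pass through the initial configuration.
\medskip

\Proof The tuple ${\bf u}$ has coordinates $\beta,\bar\beta,\nu,\gamma$, a coordinate $c_i$ for each counter, and a coordinate for each state.
``The state is $S$'' means that the coordinate of $S$ is $1$ and those of the other states are $0$. We describe the relation as a disjunction of clauses, each of which is a
system of equations. Taking all products of one polynomial from each clause converts it to a single system, equivalent to it over any integral domain.

Every clause contains $\beta\bar\beta=1$ and $\beta'=\beta$, and specifies the states of ${\bf u}$ and ${\bf u}'$. There is an {\em ordinary} clause for each
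transition of the machine, and one more, an idle step, from the halt state to itself. Each ordinary clause contains $\gamma'=\gamma+1$, and $c'_i=c_i$ for each
counter not involved. For the counter involved, it contains:
$$
\begin{array}{ll}
c_i'=\beta c_i,\quad \nu(c_i'-1)=1&\mbox{(increment)},\\
c_i=1,\quad c'_i=1&\mbox{(the counter is zero)},\\
c_i'=\bar\beta c_i,\quad\nu(c_i-1)=1&\mbox{(decrement)}.
\end{array}
$$
Finally there is a {\em restart} clause, from the halt state to the start state. It says nothing about $\gamma'$, and contains
$$c_1'=\beta^n,\qquad c_i'=1\ \ (i>1),\qquad \nu\prod_{m=1}^n(\beta^m-1)=1 .$$

Ad (i): Suppose the machine halts after $T$ steps, and choose $M\ge4$ with $M/2>n+T$. Take $\beta=\eta$ and $\bar\beta=\eta^{-1}$. List the configurations of the
run, storing a counter value $m$ as $\eta^m$ and letting $\gamma$ be the step number. Add idle steps until there are $M/2$ entries, and
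close the cycle with a restart. The required values of $\nu$ exist because $\eta^m-1$ is a unit of $\Lambda$ for $0<m<M$.

Ad (ii): Suppose there is a cycle in $\overline\F_p$ of length prime to $p$. If all its steps were ordinary, then $\gamma$ would increase by $1$ at each
step, and the length would be divisible by $p$. So the cycle contains a restart. Say that ${\bf u}$ {\em represents} the configuration with state $S$ and counter values
$n_i$ if its state is $S$, and for each $i$,
$$c_i=\beta^{n_i}\quad\mbox{and}\quad\beta^m\ne1\ \mbox{ for }1\le m\le n_i .$$
In that case $c_i=1$ exactly when $n_i=0$. The tuple just after the restart represents the initial configuration. If a tuple represents a configuration whose state is not the
halt state, then only the clause for the correct transition can apply to it, and the next tuple represents the next configuration. Following
the cycle, we eventually return to the restart step, which begins in the halt state. Hence the machine reaches the halt state, and $n\in H$. \done

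\noindent{\em Proof of Theorem~\ref{theorem:main}}. In $\Sigma(R^{(n)})$ substitute
$$x=q+2+t_1^2,\qquad a=1+t_2^2,\qquad b=1+t_3^2 .$$
Clear the denominators, which cannot vanish in an ordered field. Write each unknown as $y+\sqrt{-1}\,y'$, separate real and imaginary parts, and
let $P_n$ be the sum of the squares of the resulting polynomials. For any ordered field $E$ and $t_1,t_2,t_3\in E$, the equation $P_n=0$ is solvable in $E$
if and only if $\Sigma(R^{(n)})$ is solvable in $E(\sqrt{-1})$.

Part (i) now follows from Lemma~\ref{lemma:machine}(i) and Theorem~\ref{theorem:solutions}. In part (ii), $x,a,b$ are algebraically independent,
and $\Q(t_1,t_2,t_3)$ is a $2$-tower over $K$. A real solution of $P_n=0$ in a $d$-tower over $\Q(t_1,t_2,t_3)$ would give a solution of
$\Sigma(R^{(n)})$ in a $d$-tower over $K$. That is impossible, by Theorem~\ref{theorem:cycles} and Lemma~\ref{lemma:machine}(ii). \done

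\section{Metatheorems}\label{section:meta}

\subsection{Sentences of Euclid's form}
Given distinct points $O$ and $I$, the points of the line $OI$ form the coordinate field. The usual constructions of sums and products
\cite{schwabhauser} define the field operations by existential formulas in betweenness and congruence. So we can compute a $\forall\exists$
sentence $\Phi_n$ of Tarski's language which says: for any distinct $O$ and $I$, and any three points $t_1,t_2,t_3$ of the line $OI$, there are
points ${\bf y}$ on that line with $P_n(t_1,t_2,t_3,{\bf y})=0$.

\begin{Theorem}\label{theorem:geometry}
Let $\mathcal T$ be a finitely axiomatized theory in Tarski's language that contains (A1)--(A10) and is true in the real plane. Then the set of
$\forall\exists$ theorems of $\mathcal T$ is undecidable. In particular this holds for (A1)--(A10), and for (A1)--(A10) with line-circle continuity.
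\end{Theorem}

\Proof Tarski's full geometry is complete, and is axiomatized by (A1)--(A10) together with the statements that, in the coordinate field, positive elements have square roots and
polynomials of odd degree have roots. By compactness there is a $d\geq2$ such that $\mathcal T$ follows when those statements are restricted to degrees at most $d$.
Apply Theorem~\ref{theorem:main} with this $d$.

If $n\in H$, then $\Phi_n$ holds in the plane over every Pythagorean field. These are all the models of (A1)--(A10), so $\mathcal T$ proves $\Phi_n$.
If $n\notin H$, take algebraically independent real numbers $t_1,t_2,t_3$, and let $E$ be the union of all the $d$-towers over $\Q(t_1,t_2,t_3)$ inside $\R$. The compositum
of two such towers is another, so $E$ is a field, and it contains the real roots of all its nonzero polynomials of degree at most $d$. The plane over $E$ is a model of
$\mathcal T$ in which $\Phi_n$ fails. Thus $\mathcal T$ proves $\Phi_n$ if and only if $n\in H$. \done

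\Remark All the sentences $\Phi_n$ are true in the real plane. Indeed, over a field that splits $D$ every instance of $\Norm$ holds, and $\Sigma(R)$ can be solved with
${\bf u}={\bf u}'=0$. For $\ell=3$ and $p'=7$, the field $U=\Q(\cos\frac{2\pi}7)$ splits $D$. So every one of the problems for $d=2$ can be solved with ruler and compass
as soon as a regular heptagon is given.

\subsection{Constructibility}
One might call a problem solvable by ruler and compass in any of three senses: (a) finitely many constructions together cover all data; (b) for each choice of real data, some
construction works; (c) some construction works for some algebraically independent data. Each of these implies the next. The choice does not affect our result.

\begin{Corollary}\label{corollary:constructions}
In each of the senses (a), (b), (c), there is no algorithm to decide whether a construction problem is solvable by ruler and compass. In sense (c), there is no computable
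function of the statement of a solvable problem that bounds the number of steps in its shortest solution.
\end{Corollary}

\Proof Take $d=2$. If $n\in H$, then $\Phi_n$ is provable with line-circle continuity, so by Herbrand's theorem, as applied in \cite{beeson-tarski}, it is solvable in sense (a).
If $n\notin H$, it is not solvable in sense (c), by Theorem~\ref{theorem:main}(ii).

For the second assertion, the set of data for which a given construction solves $\Phi_n$ is semialgebraic and defined over $\Q$. It contains an algebraically independent triple just when
it has interior, and Tarski's method decides that. Starting from the given points, there are only finitely many constructions with a given number of steps. So a computable bound would make $H$ recursive. \done

\begin{Corollary}
Solvability in senses (b) and (c) is undecidable for Hilbert's tools (ruler and segment transporter). It remains undecidable after adding any instruments, such as a compass, an angle trisector, or a
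marked ruler, whose steps extend the field of coordinates by a bounded degree.
\end{Corollary}

\Proof Hilbert's tools construct exactly the points with coordinates in the smallest Pythagorean field containing the data \cite[Chapter VII]{hilbert}. Apply Theorem~\ref{theorem:main}, with $d\ge2$ a bound on the degrees. \done

\section{Conclusion}
Tarski's geometry with full continuity has a decision procedure, and so do the universal theorems of its ruler and compass part. We have shown that decidability is lost as soon as one asks for points
to be constructed from given points. Adding finitely many true axioms, or instruments of bounded degree, does not restore it.

Two limits of the method should be noted. It needs one parameter to carry the loop and two more to rule out poles, so it says nothing about problems with fewer than three parameters. In particular, Hilbert's tenth problem for
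the constructible numbers remains open. It also needs two primes that exceed the degrees of all the instruments, so it does not decide whether solvability by arbitrary radicals is undecidable.

\end{document}
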